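\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\ga}{\gamma}
\newcommand{\De}{\Delta}
\newcommand{\sect}[1]{\stepcounter{section}\par\vspace{5mm}\noindent{\bf \thesection. #1}\par\vspace{3mm}}
\newcommand{\subsect}[1]{\par\vspace{3mm}\noindent{\bf #1}\par\vspace{1mm}\noindent}
\newcommand{\stmt}[1]{\par\vspace{2mm}\noindent{\bf #1}\quad}
\newcommand{\done}{\hfill$\square$\par\vspace{2mm}}
\begin{document}

\begin{center}
{\bf VANISHING SLATER COEFFICIENTS OF THE LAUGHLIN\\ WAVE FUNCTION AT EVERY FILLING FRACTION}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{3mm}

\begin{quote}\small
An odd power $\De^m$ of the Vandermonde determinant is a linear combination of Slater determinants, indexed by the so-called admissible partitions. Computer calculations have shown that for $m=3$ some admissible partitions do not occur. It is proved that the same happens for every odd $m\ge5$ as soon as the number of variables exceeds a constant times $m^5$. Moreover, for each such $m$ there are infinitely many vanishing coefficients which are not inherited from fewer variables. A family of coefficients is evaluated in closed form as a difference of two products, and the resulting Diophantine equation is solved for every odd $m\geq 5$.
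\end{quote}

\sect{INTRODUCTION}

Apart from a Gaussian factor, Laughlin's wave function \cite{laug} for $N$ electrons at filling fraction $1/m$ is the antisymmetric polynomial
\begin{equation}
\De_N^m,\qquad \De_N:=\prod_{1\le i<k\le N}(x_i-x_k),\qquad m=2\ka-1,\quad \ka=2,3,\dots
\end{equation}
Its expansion in Slater determinants was taken up by Dunne \cite{dunn} and by Di Francesco, Gaudin, Itzykson and Lesage \cite{dgil}. After division by $\De_N$ this is the expansion of an even power in Schur polynomials,
\begin{equation}
\De_N^{m-1}=\sum_\la g_\la\, s_\la(x_1,\dots,x_N),\qquad g_\la=[x^{\la+\de}]\,\De_N^m ,
\label{expan}
\end{equation}
where $\de=(N-1,\dots,1,0)$ and $[x^\beta]f$ is the coefficient of $x^\beta$ in $f$.

The first question about (\ref{expan}) is which terms are present. For a partition $\la$ with at most $N$ parts put
\begin{equation}
D_i(\la):=\sum_{k=1}^{i}\big((m-1)(N-k)-\la_k\big),\qquad i=1,\dots,N .
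\end{equation}
The partition is called {\it admissible} if all the $D_i$ are non-negative and $D_N=0$, that is, if $\la$ is dominated by $(m-1)\de$. Only admissible partitions can occur in (\ref{expan}). They were enumerated in ref.~\cite{dgil}, where it was proposed on the evidence of tables for $m=3$ that all of them do occur. Scharf, Thibon and Wybourne \cite{stw} found by computer that for $m=3$ this first fails at $N=8$. The vanishing coefficients were studied further by King, Toumazet and Wybourne \cite{ktw} by means of a $q$-deformation, and the tables for $m=3$ were extended to $N=11$ in ref.~\cite{blt}.

A computation of this kind concerns one value of $m$. To our knowledge it has remained open whether admissibility is sufficient at some other filling fraction. The analogous question for the monomial basis was posed by Monical, Tokcan and Yong \cite{mty}, who conjectured that each power of $\De_N$ omits a lattice point of its Newton polytope once $N$ is large. That conjecture has recently been proved by Le and Weber \cite{lewe}. It does not decide the present question, because an odd power omits every monomial with two equal exponents, whereas the entries of $\la+\de$ are distinct.

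We show that admissibility is not sufficient at any filling fraction $1/m$. The result is stated in Section 2. In Section 3 we evaluate $g_\la$ for a family of admissible partitions which contains an essentially arbitrary partition $\mu$ as a parameter, and we find that $g_\la=0$ is equivalent to a multiplicative equation for the Frobenius coordinates of $\mu$. In Section 4 this equation is solved for every odd $m\ge5$. An identity of Kerov which is needed in Section 3 is derived in the Appendix.

\sect{STATEMENT OF THE RESULTS}

\subsect{2.1 Inherited zeros and the case $m=3$}
If $D_i(\la)=0$ for some $i<N$, then $g_\la$ is the product of a coefficient in $i$ variables and a coefficient in $N-i$ variables \cite{dgil,ktw}. We therefore call an admissible partition {\it irreducible} if $D_i(\la)>0$ for $i=1,\dots,N-1$.

Only the simplest case of this factorization will be used. Let $\la$ be admissible for $N$ variables. Then $\la^+:=((m-1)N,\la_1,\dots,\la_N)$ is admissible for $N+1$ variables. The coefficient of $y^{mN}$ in $\prod_i(y-x_i)^m\De_N^m$ is $\De_N^m$, so
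\begin{equation}
g_{\la^+}=g_\la .
\label{extend}
\end{equation}
Thus one vanishing coefficient gives a vanishing coefficient for every larger $N$. For $m=3$ it follows from ref.~\cite{stw} that vanishing admissible coefficients exist for all $N\ge8$.

\subsect{2.2 General $m$}
Our main result produces zeros which do not arise from factorization.

\stmt{Theorem 2.1} Let $m\ge5$ be odd. There are infinitely many $N$ for which some irreducible admissible partition $\la$ has $g_\la=0$. The least such $N$ is at most $Cm^5$, where $C$ is an absolute constant.

\vspace{2mm}
Combining this with (\ref{extend}) and the known case $m=3$, and enlarging $C$ if necessary, we obtain the following.

\stmt{Corollary 2.2} For every odd $m\ge3$ and every $N\ge Cm^5$, the number of Slater determinants in $\De_N^m$ is strictly less than the number of admissible partitions.

\vspace{2mm}
We do not classify the vanishing coefficients, and we do not claim that the exponent 5 is optimal. Our construction gives no zeros for $m=3$ (see Section 3.4), so that case of Corollary 2.2 rests on ref.~\cite{stw}.

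\sect{EVALUATION OF A FAMILY OF COEFFICIENTS}

\subsect{3.1 The family and the formula}
Throughout this section $\ka\ge2$. Let $n\ge2$ and $1\le j\le n$, and let $\mu$ be a partition of $n+1-j$ with fewer than $n$ parts, so that $\mu_n=0$. Put $N=n+2$ and
\begin{equation}
\la=(2h-1,\ \mu_1+h-1,\ \dots,\ \mu_n+h-1,\ j),\qquad h:=(\ka-1)(n+1).
\label{family}
\end{equation}

\stmt{Lemma 3.1} The sequence (\ref{family}) is an irreducible admissible partition.

\stmt{Proof} It is a partition because $\mu_1$ and $j$ are at most $n$, and $n\le h-1$. Direct summation gives
$$
D_{i+1}(\la)=1+(\ka-1)i(n-i)+i-(\mu_1+\dots+\mu_i),\qquad 0\le i\le n .
$$
In particular $D_1=1$ and $D_{n+1}=j$, whence $D_{n+2}=0$. For $1\le i\le n$ the bound $|\mu|\le n$ gives $D_{i+1}\ge1+(n-i)((\ka-1)i-1)\ge1$.\done

Write $c(s)=k-i$ for the content of the cell $s=(i,k)$, $H_\mu$ for the product of the hook lengths of $\mu$, and $(z)_k=z(z+1)\cdots(z+k-1)$. Define
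\begin{equation}
\Phi(\mu):=\prod_{s\in\mu}\Big(1-\frac{\ka^2}{(1-\ka c(s))^2}\Big)
\end{equation}
and
\begin{equation}
u:=K\,\frac{(m/\ka)_{j-1}}{(j-1)!}\,\frac1{H_\mu}\prod_{s\in\mu}\Big(\frac1\ka-c(s)\Big),
\qquad
K:=\frac{(-1)^{(\ka-1)n(n-1)/2}\,(\ka n)!}{(\ka!)^n\,(1/\ka)_n}.
\label{udef}
\end{equation}
Since $1/\ka$ is not an integer, $\Phi(\mu)$ is well defined and $u\ne0$.

\stmt{Proposition 3.2} For $\la$ given by (\ref{family}) we have
\begin{equation}
g_\la=(-1)^{j-1}m\,u\;
\frac{(\ka-1)^2(\ka j-1)(\ka n+\ka+1)-(\ka j+\ka-1)(\ka n+1)\,\Phi(\mu)}
{\ka^3j\,(\ka n-\ka+2)} .
\label{formula}
\end{equation}

For example, take $m=3$ and $n=2$. The choices $(j,\mu)=(1,(2))$ and $(2,(1))$ give $g_{(5,4,2,1)}=-12$ and $g_{(5,3,2,2)}=27$.

To prove the proposition we expand the factors containing two distinguished variables, and then use antisymmetry and a linear relation to reduce the remaining coefficients to known ones. This way of handling coefficients of Dyson-type products is due to Stembridge and Stanton (see ref.~\cite{stem2}) and Zeilberger \cite{zeil}. It was applied to a product with two distinguished variables by Baker and Forrester \cite[Section 3.2]{bafo}.

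\subsect{3.2 The first layer}
In the remainder of this section $x=(x_1,\dots,x_n)$, $\de=(n-1,\dots,0)$ and $\bar f(x):=f(1/x_1,\dots,1/x_n)$. As usual $p_r$ and $e_r$ are the power sums and the elementary symmetric functions. Consider the antisymmetric Laurent polynomial
\begin{equation}
\Psi:=\De_n^m\,(x_1\cdots x_n)^{1-(\ka-1)(n-1)} ,
\end{equation}
which has degree $|\de|+n$. Let $\varphi$ be the homomorphism from the ring of symmetric functions to $\mathbb Q$ with $\varphi(p_r)=(-1)^{r-1}/\ka$. Then
\begin{equation}
\sum_{k\ge0}\varphi(e_k)z^k=(1-z)^{-1/\ka},\qquad
\varphi(s_\nu)=\frac1{H_\nu}\prod_{s\in\nu}\Big(\frac1\ka-c(s)\Big),
\label{spec}
\end{equation}
the second formula being the hook-content formula \cite[I.3, Ex.~4]{macd} for the conjugate of $\nu$.

The next result is a form of the $q=1$ case of Stembridge's first layer formula \cite{stem1}. We include a short derivation.

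\stmt{Lemma 3.3} Let $f$ be a homogeneous symmetric function of degree $k\le n$, and let $\nu$ be a partition of $n-k$. Then
$$
[x^{\nu+\de}]\,\bar f\,\Psi=K\,\varphi(f)\,\varphi(s_\nu).
$$

\stmt{Proof} Let $W=\prod_{i\ne l}(1-x_i/x_l)^\ka$ and $\epsilon=(-1)^{(\ka-1)n(n-1)/2}$, and let CT denote the constant term. We have $\bar\De_n\Psi=\epsilon\,e_nW$. By antisymmetry,
$$
[x^{\nu+\de}]\,\bar f\,\Psi=\frac1{n!}\,{\rm CT}\,\big(\bar s_\nu\bar\De_n\bar f\,\Psi\big)
=\frac{\epsilon}{n!}\,{\rm CT}\,\big(\overline{s_\nu f}\;e_nW\big).
$$
The Jack polynomials $P_\rho$ with parameter $1/\ka$ are orthogonal for the pairing ${\rm CT}(\bar f_1f_2W)$. They are also orthogonal for the pairing $\langle p_\rho,p_\sigma\rangle=\de_{\rho\sigma}z_\rho\ka^{-\ell(\rho)}$, and $P_{1^n}=e_n$ \cite[VI.10]{macd}. By the first orthogonality, the last constant term equals ${\rm CT}\,W$ times the coefficient of $P_{1^n}$ in $s_\nu f$. By the second, this coefficient is $\langle s_\nu f,e_n\rangle/\langle e_n,e_n\rangle$.

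Now $\langle p_\rho,e_n\rangle=(-1)^{n-\ell(\rho)}\ka^{-\ell(\rho)}=\varphi(p_\rho)$ for $|\rho|=n$, so the coefficient is $\varphi(s_\nu f)/\varphi(e_n)$. It remains to insert $\varphi(e_n)=(1/\ka)_n/n!$ and Dyson's evaluation ${\rm CT}\,W=(\ka n)!/(\ka!)^n$ (see ref.~\cite{good}).\done

\subsect{3.3 Proof of Proposition 3.2}
Name the $N$ variables $y,x_1,\dots,x_n,z$, in this order. Then
$$
\De_N^m=y^{m(n+1)}(x_1\cdots x_n)^m\Big(1-\frac zy\Big)^m\prod_{i=1}^n\Big(1-\frac{x_i}y\Big)^m\Big(1-\frac z{x_i}\Big)^m\De_n^m .
$$
The coefficient $g_\la$ is that of $y^{m(n+1)-1}z^j\prod_ix_i^{\mu_i+n-i+h}$. Define $E_k$ by
$$
\prod_{i=1}^n\Big(1+\frac z{x_i}\Big)^m=\sum_{k\ge0}E_kz^k .
$$
Extracting the powers of $y$ and $z$, and noting that $h-m=(\ka-1)(n-1)-1$, we find
\begin{equation}
g_\la=(-1)^{j-1}m\,[x^{\mu+\de}]\,(p_1E_j-E_{j-1})\Psi .
\label{twovar}
\end{equation}
Here $E_k=\bar f_k$, where $f_k$ is homogeneous of degree $k$ and $\varphi(f_k)=(m/\ka)_k/k!$ by (\ref{spec}). Lemma 3.3 therefore shows that $[x^{\mu+\de}]E_{j-1}\Psi$ is the number $u$ of (\ref{udef}). With
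$$
u_i:=[x^{\mu+\de}]\,x_iE_j\Psi ,
$$
equation (\ref{twovar}) reads
\begin{equation}
g_\la=(-1)^{j-1}m\,(u_1+\dots+u_n-u).
\label{sumu}
\end{equation}

There are three kinds of index $i$. If $i<n$ and $\mu_i=\mu_{i+1}$, then $u_i$ is a coefficient of the antisymmetric function $E_j\Psi$ at a monomial with two equal exponents, so $u_i=0$. If row $i$ of $\mu$ ends in a removable cell $s$, then Lemma 3.3 applies with $\nu=\mu\setminus s$ and gives
\begin{equation}
\frac{u_i}{u}=\frac{\ka j+\ka-1}{j}\,\frac{\pi_s}{1-\ka c(s)},\qquad \pi_s:=\frac{H_\mu}{H_{\mu\setminus s}} .
\label{ratio}
\end{equation}
The remaining coefficient $u_n$ involves a negative exponent and is not covered by Lemma 3.3.

To eliminate $u_n$ we use the derivation ${\cal L}=\sum_ix_i^2\,\partial/\partial x_i$. From ${\cal L}\De_n=(n-1)p_1\De_n$ and from the generating function of the $E_k$ we get
$$
{\cal L}\Psi=(\ka n-\ka+1)\,p_1\Psi,\qquad {\cal L}E_j=-(mn-j+1)E_{j-1}.
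$$
Hence
$$
{\cal L}(E_j\Psi)=(\ka n-\ka+1)\,p_1E_j\Psi-(mn-j+1)E_{j-1}\Psi .
$$
The coefficient of $x^{\mu+\de}$ on the left is $\sum_i(\mu_i+n-i-1)u_i$. Writing $L=\ka n-\ka+2$, we obtain
\begin{equation}
L\sum_{i=1}^nu_i=(mn-j+1)\,u+\sum_{i=1}^n(\mu_i+n-i)\,u_i .
\label{linrel}
\end{equation}
Since $\mu_n=0$, the term $u_n$ is absent from the right-hand side. In a row ending in a removable cell $s$ we have $\mu_i+n-i=n+c(s)$. Also $mn-j+1-L=h-j$. Thus (\ref{ratio}) and (\ref{linrel}) give
\begin{equation}
\frac Lu\Big(\sum_iu_i-u\Big)=h-j+\frac{\ka j+\ka-1}{j}\sum_s\pi_s\,\frac{n+c(s)}{1-\ka c(s)},
\label{almost}
\end{equation}
where $s$ runs over the removable cells of $\mu$.

Proposition A1 of the Appendix, with $z=1/\ka$, states that
$$
\sum_s\pi_s=n+1-j,\qquad \sum_s\frac{\pi_s}{1-\ka c(s)}=\frac{1-\Phi(\mu)}{\ka^2}.
$$
As $\ka(n+c)=(\ka n+1)-(1-\ka c)$, the sum in (\ref{almost}) equals
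$$
\frac{(\ka n+1)(1-\Phi(\mu))-\ka^2(n+1-j)}{\ka^3}.
$$
Finally, expansion of both sides shows that
$$
\ka^3j(h-j)+(\ka j+\ka-1)\big(\ka n+1-\ka^2(n+1-j)\big)=(\ka-1)^2(\ka j-1)(\ka n+\ka+1).
$$
Substituting these results into (\ref{almost}) and (\ref{sumu}) gives (\ref{formula}).\done

\subsect{3.4 The condition for a zero}
Put
\begin{equation}
F(b):=\frac{\ka(b+1)+1}{\ka b+1},\qquad G(a):=\frac{\ka(a+1)-1}{\ka a-1}.
\end{equation}
A diagonal hook of $\mu$ with arm $a$ and leg $b$ has contents $-b,\dots,a$, and its contribution to $\Phi(\mu)$ telescopes to $G(a)F(b)$. Proposition 3.2 thus has the following consequence.

\stmt{Corollary 3.4} Let $\mu=(a_1,\dots,a_d\,|\,b_1,\dots,b_d)$ in Frobenius notation, and let $\la$ be given by (\ref{family}). Then $g_\la=0$ if and only if
\begin{equation}
G(j)\prod_{i=1}^dG(a_i)F(b_i)=(\ka-1)^2F(n),\qquad n=j-1+\sum_{i=1}^d(a_i+b_i+1).
\label{dioph}
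\end{equation}

\noindent{\it Remarks}\\
1.\quad For $m=5$ take $j=1$ and $\mu=(5,1,1)=(4\,|\,2)$, so that $n=7$. Then (\ref{dioph}) reads $\frac52\cdot\frac{14}{11}\cdot\frac{10}7=4\cdot\frac{25}{22}$, which is true. Hence the admissible partition $(31,20,16,16,15,15,15,15,1)$ does not occur in $\De_9^4$.\\[2mm]
2.\quad For $m=3$ all the factors on the left of (\ref{dioph}) have modulus at least 1, and $G(j)=F(j-1)>F(n)$. So there is no solution in this case.

\sect{CONSTRUCTION OF THE ZEROS}

From now on $\ka\ge3$. The difficulty in (\ref{dioph}) is that the number $n$ on the right is itself determined by the unknowns. We start from a product of $F$'s equal to $(\ka-1)^2$, introduce a factor $F(w)$ by an exact identity, and then adjust $n$ to equal $w$ by substitutions which do not change the product.

\subsect{4.1 Three product identities}
For an integer $y\ge0$ define the sets of consecutive integers
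$$
A(y):=\{(\ka-1)y+1,\dots,(\ka-1)(y+1)\},\quad
B(y):=\{(\ka+1)y+1,\dots,(\ka+1)(y+1)\},
$$
which have $\ka-1$ and $\ka+1$ elements. The sets $A(y)$ for different $y$ are disjoint, and so are the sets $B(y)$.

\stmt{Lemma 4.1} For integers $y,v\ge0$ we have
\begin{equation}
\prod_{a\in A(y)}G(a)=F(y),\qquad \prod_{b\in B(y)}F(b)=F(y),
\label{split}
\end{equation}
and
\begin{equation}
F(2v)F(2v+1)=F(v)F(w),\qquad w:=2\ka v(v+1)+3v+1 .
\label{selfref}
\end{equation}

\stmt{Proof} Both products in (\ref{split}) telescope, and
$$
\ka\big((\ka\mp1)y+1\big)\mp1=(\ka\mp1)(\ka y+1).
$$
Equation (\ref{selfref}) follows from the factorizations
$$
\ka w+1=(2\ka v+1)(\ka v+\ka+1),\qquad \ka w+\ka+1=(\ka v+1)(2\ka v+2\ka+1).
$$
\done

\subsect{4.2 Reduction to one additive equation}
Let $\ga$ be a positive multiple of 8, and put
\begin{equation}
T:=(\ka-1)^2\ga+\ka-2,\qquad r:=(\ka-2)\ga+4,\qquad I:=\{\ga,\ga+1,\dots,T-1\}.
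\end{equation}
Since $\ka T+1=(\ka-1)^2(\ka\ga+1)$, we have
\begin{equation}
\prod_{b\in I}F(b)=(\ka-1)^2 .
\label{base}
\end{equation}
Also define
\begin{align}
R&:=\tfrac12(\ka-2)\ga\big((\ka^2-2\ka+2)\ga+3\ka-4\big)+4(\ka+1),\\
q(v)&:=2v(v+1)-(\ka+2)(4v+1).
\end{align}
Note that $R$ is an integer divisible by 4.

\stmt{Proposition 4.2} Suppose $S\subset I$ has $r$ elements, with sum $\sigma$. Suppose $t,v\in I\setminus S$ satisfy
\begin{equation}
v<t<2v,\qquad (\ka+1)t\ge T
\label{ineq}
\end{equation}
and
\begin{equation}
(\ka-2)\sigma+(\ka+2)t+R=q(v).
\label{additive}
\end{equation}
Then there is a partition $\la$ of the form (\ref{family}), with $n=2\ka v(v+1)+3v+1$, such that $g_\la=0$.

\stmt{Proof} Let
$$
{\cal A}:=\bigcup_{s\in S}A(s),\qquad
{\cal B}:=\big(I\setminus(S\cup\{t,v\})\big)\cup B(t)\cup B(2v)\cup B(2v+1).
$$
By (\ref{ineq}) these unions are disjoint. As $|I|=\ka r-3\ka-2$, we have
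$$
|{\cal A}|=(\ka-1)r,\qquad |{\cal B}|=|I|-r-2+3(\ka+1)=|{\cal A}|-1 .
$$
Choose any $j\in{\cal A}$. Let $\mu$ be the partition whose arms are the elements of ${\cal A}\setminus\{j\}$ and whose legs are the elements of $\cal B$, and put $n=|\mu|+j-1$. Since $j>1$ and $\mu$ is non-empty, we have $j\le n$ and $|\mu|<n$, so the requirements of Section 3.1 are met.

By Lemma 4.1 and (\ref{base}), the left-hand side of (\ref{dioph}) is
$$
\prod_{a\in{\cal A}}G(a)\prod_{b\in{\cal B}}F(b)=\frac{F(2v)F(2v+1)}{F(v)}\prod_{b\in I}F(b)=(\ka-1)^2F(w).
$$
It remains to show that $n=w$.

For a finite set $X$ write $\|X\|=\sum_{x\in X}(x+\frac12)$. Then $n+\frac32=\|{\cal A}\|+\|{\cal B}\|$ and $\|I\|=\frac12(T^2-\ga^2)$. The three substitutions change this sum by
\begin{align*}
\|A(y)\|-\|\{y\}\|&=\ka(\ka-2)y+\tfrac12(\ka^2-2),\\
\|B(y)\|-\|\{y\}\|&=\ka(\ka+2)y+\tfrac12(\ka^2+4\ka+2),\\
\|\{2v,2v+1\}\|-\|\{v\}\|&=3v+\tfrac32 .
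\end{align*}
The first is applied to each element of $S$, the third once, and the second to $t$, $2v$ and $2v+1$. Adding,
$$
n=3v+\ka(\ka-2)\sigma+\ka(\ka+2)(t+4v+1)+\tfrac12\big(T^2-\ga^2+r(\ka^2-2)+3(\ka^2+4\ka+2)\big).
$$
On inserting the values of $T$ and $r$, the last term becomes $\ka R+1$. Therefore
$$
n-w=\ka\big((\ka-2)\sigma+(\ka+2)t+R-q(v)\big),
$$
which is zero by (\ref{additive}). Corollary 3.4 now gives $g_\la=0$.\done

\subsect{4.3 Solution of the additive equation}
We choose $v$ to match the size of the two sides of (\ref{additive}), then $t$ to match their residues, and finally $S$ to obtain equality.

\stmt{Proposition 4.3} There is an absolute constant $\ga_0$ with the following property. For every $\ka\ge3$ and every multiple $\ga\ge\ga_0$ of 8, the hypotheses of Proposition 4.2 can be satisfied.

\stmt{Proof} We take $S$ from the set $J:=\{T-r-12,\dots,T-1\}$, which has $r+12$ elements. The sums of the $r$-element subsets of $J$ are all the integers from $\sigma_0$ to $\sigma_0+12r$, where
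$$
\sigma_0:=r(T-r-12)+\tfrac12r(r-1).
$$
Indeed, any subset other than the highest has an element which can be increased by 1. Put
$$
t_0:=T-r-13,\qquad Y:=(\ka-2)\sigma_0+(\ka+2)t_0+R .
$$
For large $\ga$ we have $Y>0>q(1)$. Let $v$ be the least positive integer with $q(v)\ge Y$. Since $q(v)-q(v-1)<4v$, we have $0\le q(v)-Y<4v$.

Let $\omega=\gcd(\ka-2,\ka+2)$, a divisor of 4. It divides $R$ and $2v(v+1)$, and hence it divides $q(v)-Y$. So there is an integer $t$ with $0\le t_0-t\le\ka-3$ for which
$$
X:=q(v)-Y+(\ka+2)(t_0-t)
$$
is divisible by $\ka-2$. Moreover $0\le X<4v+\ka^2$. Equation (\ref{additive}) is equivalent to
\begin{equation}
\sigma=\sigma_0+\frac X{\ka-2}.
\label{target}
\end{equation}

We now estimate the sizes of these numbers. Put
$$
U:=(\ka-1)^2\ga,\qquad \eta:=\frac{\ka-2}{(\ka-1)^2}\le\frac14 .
$$
In what follows the implied constants are absolute; note that $\ka^2/U=O(1/\ga)$. We have
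$$
\frac TU=1+O(1/\ga),\qquad \frac tU=1-\eta+O(1/\ga),
$$
and
$$
\frac Y{U^2}=(\ka-2)\eta\Big(1-\frac\eta2\Big)+\frac{(\ka-2)(\ka^2-2\ka+2)}{2(\ka-1)^4}+O(1/\ga)
=\frac{\ka-2}{\ka-1}\,(1-\eta)+O(1/\ga).
$$
Since $v=\sqrt{Y/2}+O(\ka)$, it follows that $v/U=\theta+O(1/\ga)$, where $\theta>0$ satisfies
$$
\Big(\frac\theta{1-\eta}\Big)^2=\frac12\Big(1-\frac1{\ka^2-3\ka+3}\Big)\in\Big[\frac13,\frac12\Big).
$$
In particular $\sqrt3/4\le\theta<1/\sqrt2$. Hence there is an absolute constant $\ga_0$ such that, for $\ga\ge\ga_0$,
$$
0.55\,t<v<0.72\,t,\qquad v>U/4\ge\ga,\qquad 4t\ge T,\qquad 4v+\ka^2<3U .
$$

The first three of these show that $J\subset I$, that $t$ and $v$ lie in $I\setminus J$, and that (\ref{ineq}) holds. Since $(\ka-2)r\ge(\ka-2)^2\ga\ge U/4$, the last gives $X<12(\ka-2)r$. The right-hand side of (\ref{target}) is therefore an integer between $\sigma_0$ and $\sigma_0+12r$, and so it is the sum of an $r$-element subset $S$ of $J$.\done

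\stmt{Proof of Theorem 2.1} Let $\ga\ge\ga_0$ be a multiple of 8. Propositions 4.2 and 4.3 give a partition $\la$ with $g_\la=0$, which is admissible and irreducible by Lemma 3.1. The number of variables is
$$
N=2\ka v(v+1)+3v+3,\qquad \ga\le v<T .
$$
This tends to infinity with $\ga$. For the least permitted $\ga$ we have $v=O(\ka^2)$, and hence $N=O(m^5)$.\done

\vspace{5mm}
\noindent{\bf Appendix}

\vspace{2mm}\noindent
The identity used in Section 3.3 is Kerov's formula for the cotransition probabilities of a Young diagram \cite{kero}. For completeness we prove it in the form required.

\stmt{Proposition A1} Let $\mu$ be a partition, and for each removable cell $s$ let $\pi_s=H_\mu/H_{\mu\setminus s}$. Then $\sum_s\pi_s=|\mu|$ and
$$
z\prod_{s\in\mu}\Big(1-\frac1{(z-c(s))^2}\Big)=z-\sum_{s\ {\rm removable}}\frac{\pi_s}{z-c(s)} .
\eqno({\rm A}1)
$$

\stmt{Proof} Choose $M$ greater than the number of parts of $\mu$, and put $l_i=\mu_i-i$ for $1\le i\le M$. Telescoping along the rows shows that the left-hand side of (A1) equals
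$$
(z+M)\prod_{i=1}^M\frac{z-l_i-1}{z-l_i}.
$$
This has at most simple poles, and its residue at $z=l_i$ is
$$
-(l_i+M)\prod_{k\ne i}\frac{l_i-l_k-1}{l_i-l_k}.
$$
The residue vanishes if $i=M$ or $\mu_i=\mu_{i+1}$. Otherwise row $i$ ends in a removable cell $s$ of content $l_i$, and the formula $H_\mu=\prod_i(l_i+M)!\big/\prod_{i<k}(l_i-l_k)$ \cite[I.1, Ex.~1]{macd} shows that the residue is $-\pi_s$. As $z\to\infty$ the left-hand side of (A1) is $z-|\mu|/z+O(z^{-2})$. Both assertions follow.\done

\end{document}
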